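\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Rank Weierstrass sets of fixed multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Hurwitz's realization problem for finite graphs. We prove that a numerical semigroup with multiplicity $m$ and Frobenius number $F$ is the rank Weierstrass set of a graph whenever $F+m$ is a minimal generator. It follows that every numerical semigroup occurs once its gaps larger than $F-m$ are filled, and that in each multiplicity almost all numerical semigroups occur. The last statement fails for algebraic curves already when $m=6$. For arbitrary sets closed under adding $m$, we show that a necessary condition coming from the Riemann--Roch theorem is also sufficient, up to a shift by $2m$.
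\end{abstract}

\section{Introduction}

On a smooth projective curve, the rational functions with no pole outside a point $P$ have pole orders forming a numerical semigroup, the Weierstrass semigroup of $P$. Hurwitz \cite{hurwitz} asked which numerical semigroups are obtained. All those of multiplicity at most five are (see \cite{komeda}). Buchweitz \cite{buchweitz} found the first one that is not, and Eisenbud and Schreyer \cite{ES} recently found examples of multiplicity six.

The divisor theory of Baker and Norine \cite{BN} makes it possible to ask the same question about finite graphs. The \emph{rank Weierstrass set} of a graph $G$ at a vertex $P$ is
\[ H_r(P)=\{n\in\N : r(nP)>r((n-1)P)\}. \]
It contains $0$, and its number of gaps is the genus of $G$ \cite[Section 4]{baker}. Kang, Matthews and Peachey \cite{KMP} asked which numerical semigroups occur on graphs. Borz\`i \cite{borzi} settled this for a variant defined by functions, and asked for a characterization of the sets $H_r(P)$. He proved that a cofinite set containing $0$ occurs if the differences of its consecutive elements are non-increasing. This covers the Arf semigroups, and also some sets that are not semigroups. The sets occurring at the end of a chain of cycles can be read off from work of Pflueger \cite{pflueger}.

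Our first result shows that an obstruction to realizing a semigroup on a graph, if there is one, has to involve its very last gaps.

\begin{maintheorem}[Theorem \ref{thm:semigroups}, Corollary \ref{cor:truncation}]\label{A}
Let $S\neq\N$ be a numerical semigroup with multiplicity $m$ and Frobenius number $F$.
\begin{enumerate}
\item If $F+m$ is a minimal generator of $S$, then $S$ is the rank Weierstrass set of a simple graph.
\item In all cases, $S\cup\{n\in\N:n>F-m\}$ is the rank Weierstrass set of a simple graph.
\end{enumerate}
\end{maintheorem}

Part (1) applies to every semigroup of maximal embedding dimension. It also solves the problem asymptotically in each multiplicity, and the answer differs from the one for curves.

\begin{maintheorem}[Corollaries \ref{cor:density} and \ref{cor:curves}]\label{B}
Fix $m\geq 2$. Among the numerical semigroups of multiplicity $m$ and genus $g$, the proportion that are rank Weierstrass sets is $1-O(1/g)$. For $m=6$, a positive proportion occur on graphs but on no smooth complex curve.
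\end{maintheorem}

We then drop the semigroup condition. A cofinite set $H\subsetneq\N$ is \emph{$m$-periodic} if $0\in H$ and $H+m\subseteq H$. For these sets we answer Borz\`i's question up to a bounded shift.

\begin{maintheorem}[Theorem \ref{thm:periodic}, Corollary \ref{cor:periodic}]\label{C}
Let $H$ be $m$-periodic with largest gap $F$, and consider the condition
\begin{equation}\label{eq:RR}
|H\cap[0,b]|\leq\big|\{F-b,\dots,F\}\setminus H\big|\qquad\text{for all }0\leq b\leq F.
\end{equation}
\begin{enumerate}
\item If $H$ is a rank Weierstrass set, then \eqref{eq:RR} holds.
\item If \eqref{eq:RR} holds, then $m\N\cup(H+2m)$ is a rank Weierstrass set.
\item Fix $m\geq3$. With $O(g^{m-3})$ exceptions, each of the $\binom{g-1}{m-2}$ $m$-periodic sets with multiplicity $m$ and $g$ gaps is a rank Weierstrass set if and only if it satisfies \eqref{eq:RR}.
\end{enumerate}
\end{maintheorem}

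Our graphs have two layers. The first is a hyperelliptic graph with marked vertices indexed by residues modulo $m$. The second consists of very long paths from $P$ to the marked vertices, whose lengths make the chips of $nP$ arrive in cyclic order as $n$ grows. We show that ranks can be computed in the first layer alone, where they are explicit.

We do not decide whether every numerical semigroup occurs. The long paths keep $m-1$ chips in transit, and this is the source of the loss in Theorems \ref{A} and \ref{C}. For instance, if $S$ is symmetric and $m\geq3$, we realize $S\cup\{F\}$ but not $S$.

\section{Preliminaries}

Graphs are finite and connected, with multiple edges allowed and no loops. We write $\sim$ for linear equivalence, $|D|$ for the set of effective divisors equivalent to $D$, and $\deg^+(D)$ for the sum of the positive coefficients of $D$. The rank $r(D)$ is one less than the least degree of an effective divisor $E$ with $|D-E|=\emptyset$. Subtracting a vertex lowers it by at most one.

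Let $G$ have genus $g$ and canonical divisor $K$. Given a linear order $<$ on the vertices, let $\nu_<(v)$ be one less than the number of edges from $v$ to smaller vertices. The divisor $\nu_<$ has degree $g-1$.

\begin{theorem}[{\cite[Theorems 1.12 and 3.3, Lemma 2.1]{BN}}]\label{thm:BN}
Let $D,D'$ be divisors on $G$.
\begin{enumerate}
\item $r(D)-r(K-D)=\deg D+1-g$.
\item If $r(D),r(D')\geq0$, then $r(D+D')\geq r(D)+r(D')$.
\item $|D|=\emptyset$ if and only if $D\leq\nu$ for some $\nu$ that is equivalent to a divisor of the form $\nu_<$.
\end{enumerate}
\end{theorem}

In the language of Dhar's algorithm \cite{dhar}, an effective divisor $R$ \emph{burns from} a vertex $W$ if $R(W)=0$ and the vertices can be listed, starting with $W$, so that every later vertex $x$ has more than $R(x)$ edges to earlier ones. In that case $R-W\leq\nu_<$ for this order, so $|R-W|=\emptyset$.

A \emph{network} is a graph with a positive integer length $\ell(e)$ on each edge. Its ranks are those of the graph obtained by replacing each edge $e$ with a path of length $\ell(e)$. A real function $f$ on the vertices of a network is \emph{generic} if $(f(u)-f(v))/\ell(e)\notin\Z$ for every edge $e=uv$. For such $f$ we set
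\[ \nu_f(v)=-1+\sum_{e=uv}\left\lceil\frac{f(u)-f(v)}{\ell(e)}\right\rceil . \]
The two terms coming from one edge add up to $1$. The next lemma adapts the rank formula \cite[Lemma 2.7]{BN} to networks. It is closely related to the results of \cite{HKN,luo}.

\begin{lemma}\label{lem:formula}
If $D$ is supported on the vertices of a network, then
\[ r(D)+1=\min_{f\text{ generic}}\deg^+(D-\nu_f). \]
\end{lemma}
\begin{proof}
Suppose first that all lengths are $1$. After a small perturbation, which does not change $\nu_f$, we can write $f=f_0-\theta$ with $f_0$ integer-valued and $\theta$ injective with values in $(0,1)$. Then $\nu_f$ is the divisor $\nu_<$ for the order defined by $\theta$, minus the Laplacian of $f_0$. So the $\nu_f$ are exactly the divisors $\nu$ of Theorem \ref{thm:BN}(3), and the formula follows.

In general we compare the network with its subdivision. Extending a generic $f$ linearly along the edges does not change $D-\nu_f$. Conversely, let $\tilde f$ be generic on the subdivision, perturbed so that its restriction $f$ is generic. For an edge subdivided as $u_0,\dots,u_\ell$, put
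\[ a_j=\lceil\tilde f(u_j)-\tilde f(u_{j-1})\rceil,\qquad a=\lceil(f(u_\ell)-f(u_0))/\ell\rceil, \]
so that $\min_j a_j\leq a\leq\max_j a_j$. The coefficient of $D-\nu_{\tilde f}$ at an interior vertex $u_j$ is $a_j-a_{j+1}$. Passing to the linear extension on this edge makes these coefficients zero, and adds $a_1-a$ at $u_0$ and $a-a_\ell$ at $u_\ell$. Now
\[ (a_1-a)^++(a-a_\ell)^+\leq\sum_j(a_j-a_{j+1})^+ , \]
because the left side is at most one of $a_1-a_\ell$, $a_1-\min_j a_j$ and $\max_j a_j-a_\ell$. Hence $\deg^+(D-\nu_f)\leq\deg^+(D-\nu_{\tilde f})$.
\end{proof}

In particular, doubling all lengths does not change $r(D)$. Every rank Weierstrass set therefore occurs on a simple graph.

\begin{lemma}\label{lem:slope}
Let $D$ be effective and $f$ generic on a network of genus $g$. For every edge $e=uv$ we have $|f(u)-f(v)|\leq(\deg^+(D-\nu_f)+g)\,\ell(e)$.
\end{lemma}
\begin{proof}
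Assume $f(u)>f(v)$, and let $A=\{x:f(x)\geq f(u)\}$. If $A$ spans $e(A)$ edges, the coefficients of $D-\nu_f$ on $A$ add up to
\[ \sum_{x\in A}D(x)+|A|-e(A)+\sum_{\substack{e'=xy\\ x\in A,\ y\notin A}}\left(\left\lceil\frac{f(x)-f(y)}{\ell(e')}\right\rceil-1\right). \]
The terms of both sums are non-negative, $e$ appears in the second sum, and $|A|-e(A)\geq1-g$.
\end{proof}

We end with two facts about hyperelliptic graphs. The first is standard \cite{BN2}. The second is a special case of a rank formula of Kawaguchi and Yamaki \cite{KY}. Both have short proofs.

Call an involution $\iota$ of a graph $\Gamma$ a \emph{folding} if it has the following property. For every edge $e$ that does not join a vertex $x$ to $\iota x$, there is an $\iota$-invariant set of vertices with exactly two outgoing edges, namely $e$ and $\iota e$.

\begin{lemma}\label{lem:folding}
If $\iota$ is a folding of $\Gamma$ that fixes the vertex $W$, then $x+\iota x\sim2W$ for every vertex $x$. In particular $r(2W)\geq1$.
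\end{lemma}
\begin{proof}
Let $e=xx'$ be an edge with $x'\neq\iota x$. Firing the invariant set attached to $e$ gives $x+\iota x\sim x'+\iota x'$. Now use that $\Gamma$ is connected.
\end{proof}

\begin{lemma}\label{lem:hyperelliptic}
Let $\Gamma$ have genus $\gamma$, and suppose $r(2W)\geq1$. If $R$ burns from $W$ and $0\leq p\leq\gamma-\deg R$, then $r(2pW+R)=p$.
\end{lemma}
\begin{proof}
The rank is at least $p$ by Theorem \ref{thm:BN}(2). Choose an order with $R-W\leq\nu_<$. The difference has degree $\gamma-\deg R\geq p$, so there is an effective $E$ of degree $p$ with $R-W+E\leq\nu_<$. Since $r(2pW)\geq p$, there is an effective $E'$ of degree $p$ with $E+E'\sim2pW$. Then $2pW+R-(W+E')\sim R-W+E$ is not equivalent to an effective divisor.
\end{proof}

\section{Reduction to a hyperelliptic graph}

In this section $H$ is an $m$-periodic set of multiplicity $m$, that is, $m$ is its least positive element. It has $g$ gaps, the largest being $F$. Residues modulo $m$ are taken in $\{0,\dots,m-1\}$, and $\varphi\neq0$ is the residue of $F$. Put $p_n=|H\cap[1,n]|$. We want a graph with $r(nP)=p_n$ for all $n\geq0$.

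A pair of residues $i<j$ is \emph{alternating} if the integers in $[m,F]$ of residue $i$ all lie in $H$, those of residue $j$ are all gaps, and the two kinds are equal in number. The pair $(0,\varphi)$ is always alternating. Fix a family of disjoint alternating pairs, and call the remaining residues \emph{free}. Below, $v$ runs over the free residues and $(i,j)$ over the chosen pairs.

Let $\Gamma$ be a graph with a vertex $W$, and with a vertex $x_v$ for each free $v$. These vertices need not be distinct. For $n\geq m-1$, let $c_0,\dots,c_{m-1}$ count the integers of each residue in $[0,n]$, and set
\[ D_n=\sum_v(c_v-1)\,x_v+\sum_{(i,j)}2(c_i-1)\,W. \]

\begin{proposition}\label{prop:reduction}
Suppose that $\Gamma$ has genus $g-m+1$ and that $r(2W)\geq1$. Suppose also that for $m-1\leq n\leq F$ we have $D_n\sim2p_nW+R_n$, where $R_n$ burns from $W$. Then $H$ is a rank Weierstrass set.
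\end{proposition}
\begin{proof}
Write $r_\Gamma$ for the rank on $\Gamma$. The number $p_n+\deg R_n=\deg D_n-p_n$ counts the gaps in $[m,n]$ of free residue, together with the elements in $[m,n]$ of the residues $i$. Since the pairs are alternating, it is at most $g-m+1$, the number of gaps in $[m,F]$. Lemma \ref{lem:hyperelliptic} gives
\[ r_\Gamma(D_n)=p_n\qquad(m-1\leq n\leq F). \]

\emph{The network.} Let $\Lambda=2(F+g+2)(|E(\Gamma)|+1)$, and put $\ell_s=\Lambda^{m+1}+\Lambda^{s+1}$ for every residue $s$. Give the edges of $\Gamma$ length $1$, and form $G$ by adding a vertex $P$ and the following.
\begin{itemize}
\item For each free $v$, an edge of length $\ell_v$ from $P$ to $x_v$.
\item For each pair $(i,j)$, a vertex $u_i$, an edge of length $a_i=\Lambda^{j+1}$ from $P$ to $u_i$, and two edges of length $b_i=\ell_i-2a_i$ from $u_i$ to $W$.
\end{itemize}
This adds $m-1$ to the genus, so $G$ has genus $g$.

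Assign a time to each non-negative integer by
\[ \tau(tm+v)=t\ell_v,\qquad\tau(tm+i)=t\ell_i,\qquad\tau(tm+j)=t\ell_i+a_i. \]
The integers below $m$ have time at most $\Lambda^m$. For $t\geq1$ and any residue $s$,
\[ \Lambda^{s+1}\leq\tau(tm+s)-t\Lambda^{m+1}\leq(t+1)\Lambda^{s+1}. \]
Hence each $n'$ with $m\leq n'\leq F+m$ has time at least $\Lambda$ larger than that of every smaller integer.

Fix $n$ with $m-1\leq n\leq F$, and put $T=\tau(n+1)-\Lambda/2$. In each free class, and in the union of the two classes of each pair, consider the last integer $\leq n$ and the first integer $>n$. Comparing their times with $T$, and using $c_j\in\{c_i-1,c_i\}$, we get
\begin{align}
(c_v-1)\ell_v&\leq T-\Lambda/2, & c_v\ell_v&\geq T+\Lambda/2,\label{eq:free}\\
(c_i+c_j-1)a_i+(c_i-1)b_i&<T, & (c_i+c_j)a_i+c_jb_i&>T.\label{eq:pair}
\end{align}

For a generic $f$ on $G$ with $f(P)=0$, put
\[ \alpha_v=\left\lceil\frac{f(x_v)}{\ell_v}\right\rceil,\qquad\alpha_i=\left\lceil\frac{f(u_i)}{a_i}\right\rceil,\qquad\beta_i=\left\lceil\frac{f(W)-f(u_i)}{b_i}\right\rceil . \]
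Then
\begin{equation}\label{eq:range}
(\alpha_i-1)a_i+(\beta_i-1)b_i<f(W)<\alpha_ia_i+\beta_ib_i,
\end{equation}
and any pair $(\alpha_i,\beta_i)$ satisfying \eqref{eq:range} is obtained for a suitable value of $f(u_i)$. Let
\[ D_f=\sum_v(\alpha_v-1)x_v+\sum_{(i,j)}2(\beta_i-1)W, \]
and let $\nu_f^\Gamma$ be the divisor attached to the restriction of $f$ to $\Gamma$. Computing the coefficients at $P$, at the $u_i$ and on $\Gamma$ gives
\begin{equation}\label{eq:total}
\begin{split}
\deg^+(nP-\nu_f)={}&\Big(n+1-\sum_v\alpha_v-\sum_{(i,j)}\alpha_i\Big)^{+}+\sum_{(i,j)}(\alpha_i-2\beta_i)^+\\
&+\deg^+(D_f-\nu_f^\Gamma).
\end{split}
\end{equation}

\emph{The inequality $r(nP)\leq p_n$.} By Lemma \ref{lem:formula} there is a generic $f$ on $\Gamma$ with $\deg^+(D_n-\nu_f^\Gamma)=p_n+1$. By Lemma \ref{lem:slope} its values differ by less than $\Lambda/2$. Add a constant so that $f(W)=T$, and set $f(P)=0$. Then $\alpha_v=c_v$ by \eqref{eq:free}. By \eqref{eq:pair} we can choose $f(u_i)$ so that $\alpha_i=c_i+c_j$ and $\beta_i=c_i$. Now $D_f=D_n$ and the first two terms of \eqref{eq:total} vanish. So $r(nP)\leq p_n$.

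\emph{The inequality $r(nP)\geq p_n$.} Let $f$ minimize \eqref{eq:total}. The minimum is at most $p_n+1$, so again the values of $f$ on $\Gamma$ differ by less than $\Lambda/2$. Put
\[ d_v=(c_v-\alpha_v)^+,\qquad d_i=(c_i-\beta_i)^+,\qquad d=\sum_vd_v+\sum_{(i,j)}d_i. \]
We have
\[ D_f+\sum_vd_vx_v\ \geq\ D_n-2\sum_{(i,j)}d_iW\ \sim\ 2\Big(p_n-\sum_{(i,j)}d_i\Big)W+R_n, \]
and the right side has rank at least $p_n-\sum d_i$. Hence $r_\Gamma(D_f)\geq p_n-d$. By Lemma \ref{lem:formula}, the last term of \eqref{eq:total} is at least $p_n+1-d$. It remains to show that the first two terms add up to at least $d$.

Suppose $f(W)\geq T$. Then $d_v=0$ by \eqref{eq:free}. If $d_i>0$, then $\beta_i\leq c_i-1$, so \eqref{eq:pair} and \eqref{eq:range} force $\alpha_i\geq c_i+c_j\geq2c_i-1$. Thus $\alpha_i-2\beta_i\geq2d_i-1\geq d_i$, and the second term alone is at least $d$.

Suppose $f(W)<T$. Then $\alpha_v\leq c_v$ by \eqref{eq:free}. Since $n+1=c_0+\dots+c_{m-1}$, the first two terms add up to at least
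\[ \sum_vd_v+\sum_{(i,j)}\big(c_i+c_j-\min(\alpha_i,2\beta_i)\big). \]
If $\beta_i\leq c_j$, then $c_i+c_j-2\beta_i\geq c_i-\beta_i=d_i$. If $\beta_i>c_j$, then $d_i=0$, and \eqref{eq:pair} and \eqref{eq:range} force $\alpha_i\leq c_i+c_j$. In both cases the summand is at least $d_i$.

We have proved $r(nP)=p_n$ for $m-1\leq n\leq F$. Since $p_{m-1}=0$, this also holds for $0\leq n<m-1$. Finally $r(FP)=p_F=F-g$, so $|K-FP|=\emptyset$ by Riemann--Roch. Therefore $r(nP)=n-g=p_n$ for all $n\geq F$.
\end{proof}

\section{Numerical semigroups}

For an $m$-periodic set with largest gap $F$ and a residue $v$, let $k_v$ be the number of gaps of residue $v$. Let $w_v=mk_v+v$ be the least element of residue $v$, and let $h_v$ be the number of elements of residue $v$ below $F$. The hypothesis of Theorem \ref{A}(1) is used only in the following lemma.

\begin{lemma}\label{lem:pairing}
Let $S$ be a numerical semigroup of multiplicity $m$ in which $F+m$ is a minimal generator. If $v,v'\notin\{0,\varphi\}$ and $v+v'\equiv F\pmod m$, then $h_v\leq k_{v'}-1$.
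\end{lemma}
\begin{proof}
If $s\in S$ has residue $v$ and $s<F$, then $F-s$ is a gap of residue $v'$. The integer $F+m-w_v$ is positive and larger than all of these. It has residue $v'$, and it is a gap because $F+m$ is a minimal generator.
\end{proof}

For $q\geq1$ and $L\geq0$, let $\Gamma(q,L)$ be the following graph. It has vertices $W,w,y,z$, two edges joining $W$ to $w$, one edge from $w$ to each of $y$ and $z$, and $q-1$ paths of length $2L+2$ from $z$ to $y$. Its genus is $q$. It has a folding that fixes $W$ and $w$, exchanges the two edges between them, exchanges $y$ and $z$, and reverses each path.

\begin{lemma}\label{lem:counter}
Let $\pi(c)$ be the number of ones among the first $c$ letters of the word $0^q(10)^L1^q$. For $0\leq c\leq2q+2L$, we have $cz\sim2\pi(c)W+R$ on $\Gamma(q,L)$, where $R$ burns from $W$.
\end{lemma}
\begin{proof}
For $1\leq s\leq2L+2$, let $E_s$ be the sum of the $q-1$ vertices at distance $s$ from $z$ along the paths. Consider the function that equals $s$ at $z$, decreases with slope one along each path until it reaches $0$, and vanishes elsewhere. Its Laplacian shows that
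\[ (q-1+s)z\sim sw+E_s. \]
We also have $E_{2L+2}=(q-1)y$ and $2w\sim y+z\sim2W$. This gives the required equivalence in three ranges.
\begin{itemize}
\item If $c<q$, then $\pi(c)=0$ and $R=cz$.
\item If $c=q-1+s$ with $1\leq s\leq2L+1$, then $\pi(c)=\lfloor s/2\rfloor$ and $R=(s-2\lfloor s/2\rfloor)w+E_s$.
\item If $c=q+2L+1+s$ with $0\leq s\leq q-1$, then $\pi(c)=L+1+s$ and $R=(q-1-s)y$.
\end{itemize}
In each case $w$ carries at most one chip and has two edges to $W$, so it burns. In the second case $y$ and $z$ burn next, and then each path burns from both ends. In the other cases the one of $y,z$ without chips burns, and then the paths. The remaining vertex has at most $q-1$ chips and $q$ edges.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:semigroups}
Let $S\neq\N$ be a numerical semigroup with multiplicity $m$ and Frobenius number $F$. If $F+m$ is a minimal generator of $S$, then $S$ is a rank Weierstrass set.
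\end{theorem}
\begin{proof}
Partition the residues into \emph{blocks}, the orbits of $v\mapsto F-v$ modulo $m$. One block is the alternating pair $(0,\varphi)$.

Let $\{i<j\}$ be another block with two elements. Then $i+j\in\{\varphi,\varphi+m\}$, so $i$ and $j$ lie on the same side of $\varphi$. Their classes therefore have equally many members in $[m,F]$. If $m+i\in S$, then $k_i=1$, so $h_j=0$ by Lemma \ref{lem:pairing}, and $(i,j)$ is alternating. As our family of alternating pairs we take these blocks and $(0,\varphi)$.

Let $B$ be one of the remaining blocks. List the integers $\geq m$ with residue in $B$ in increasing order, writing $1$ for an element of $S$ and $0$ for a gap. Each residue class consists of gaps followed by elements, and the classes in $B$ take turns. So the word has the form
\[ 0^{q}(10)^{L}111\cdots,\qquad q+L=\sum_{v\in B}(k_v-1). \]
By Lemma \ref{lem:pairing}, the integers up to $F$ contribute $\sum_{v\in B}h_v\leq q+L$ ones. They thus spell a prefix of $0^q(10)^L1^q$.

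If $q=0$, then $B$ is a single residue $v$, since we removed the pairs with $m+i\in S$. In that case $L=0$, no integer of $[m,F]$ has residue $v$, and we put $x_v=W$. If $q\geq1$, we take a copy of $\Gamma(q,L)$ and let $x_v$ be its vertex $z$ for all $v\in B$.

Glue all these copies at $W$. The sum of their genera is at most $g-m+1$, the number of gaps above $m$. Attach further vertices to $W$, each by two parallel edges, until the genus is $g-m+1$. Call the result $\Gamma$. The foldings of the pieces combine, so $r(2W)\geq1$ by Lemma \ref{lem:folding}.

Let $m-1\leq n\leq F$. An alternating pair contributes $2W$ to $D_n$ for each of its elements in $[m,n]$. By Lemma \ref{lem:counter}, the contribution of any other block is equivalent to $2W$ for each of its elements in $[m,n]$, plus a divisor on its own piece that burns from $W$. Hence $D_n\sim2p_nW+R_n$ with $R_n$ burning from $W$, and Proposition \ref{prop:reduction} applies.
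\end{proof}

\begin{corollary}\label{cor:truncation}
For every numerical semigroup $S\neq\N$, the semigroup $S'=S\cup\{n\in\N:n>F-m\}$ is a rank Weierstrass set.
\end{corollary}
\begin{proof}
If $F<2m$, then $S'=\{0\}\cup(c+\N)$ for some $c$. This is either $\N$, which occurs on a tree, or a semigroup to which Theorem \ref{thm:semigroups} applies.

If $F>2m$, then $S'$ has multiplicity $m$ and Frobenius number $F-m$. Two nonzero elements of $S'$ with sum $F$ would both be at most $F-m$, so both would lie in $S$. This is impossible, so $F$ is a minimal generator of $S'$.
\end{proof}

\begin{corollary}\label{cor:density}
Fix $m\geq2$. The proportion of numerical semigroups of multiplicity $m$ and genus $g$ that are not rank Weierstrass sets is $O(1/g)$.
\end{corollary}
\begin{proof}
For $m=2$, Theorem \ref{thm:semigroups} always applies. Let $m\geq3$. A semigroup is determined by the positive integers $k_1,\dots,k_{m-1}$, whose sum is $g$. For large $g$, every such vector with all entries between $\frac34$ and $\frac54$ of their mean defines a semigroup. So the number of semigroups has order $g^{m-2}$.

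If $F+m=w_\varphi$ is not a minimal generator, then $w_\varphi=w_i+w_j$ for some $i,j\notin\{0,\varphi\}$. This puts the vector on one of finitely many hyperplanes, none parallel to $\sum k_v=g$. There are $O(g^{m-3})$ such vectors.
\end{proof}

We close the section by comparing graphs with curves. The next proposition is modelled on the semigroups of multiplicity six that Eisenbud and Schreyer \cite{ES} exclude by means of free resolutions.

\begin{proposition}\label{prop:curves}
Let $S$ be the Weierstrass semigroup of a point of a smooth complex curve, with multiplicity $6$. If $2w_3<\min(w_1,w_4)$ and $w_3+\max(w_1,w_4)<\min(w_2,w_5)$, then
\[ w_2+w_3+w_5\leq2(w_1+w_4). \]
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the ring of functions regular away from the point. Choose $x\in\mathcal O$ of pole order $6$ and $f_v\in\mathcal O$ of pole order $w_v$, with $f_0=1$. Then $\mathcal O=\bigoplus_v\C[x]f_v$, and the order of an element is the largest order of its terms.

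The hypotheses show that $A=\C[x]\oplus\C[x]f_3$ is a subring and that $M=A\oplus\C[x]f_1\oplus\C[x]f_4$ is an $A$-module. The ring $A$ is the intersection of $\mathcal O$ with its own fraction field, so it is a Dedekind domain. Thus $L_1=M/A$ and $L_2=\mathcal O/M$, being torsion-free of rank one, are invertible.

Multiplication induces a map $L_1\otimes_AL_1\to L_2$. The order of $f_1^2$ has residue $2$, so this map is nonzero, hence injective. Therefore
\[ \dim_\C L_2/Af_1^2\geq2\dim_\C L_1/Af_1 . \]
Counting the pole orders of residues $2,5$ and of residues $1,4$, we find that the two dimensions are $(4w_1+w_3-w_2-w_5)/6$ and $(w_1+w_3-w_4)/6$. The claim follows.
\end{proof}

\begin{corollary}\label{cor:curves}
For all large $g$, a proportion bounded away from zero of the numerical semigroups of multiplicity $6$ and genus $g$ are rank Weierstrass sets of graphs and are not Weierstrass semigroups of smooth complex curves.
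\end{corollary}
\begin{proof}
The real vector $(w_1,\dots,w_5)=(16,31,4,16,31)$ satisfies $w_i+w_j>w_l$ whenever $i+j\equiv l\pmod6$. It satisfies the hypotheses of Proposition \ref{prop:curves} and violates its conclusion. These are strict homogeneous inequalities, so they hold on an open cone. That cone contains at least a constant times $g^4$ semigroups of genus $g$, and Theorem \ref{thm:semigroups} applies to all of them.
\end{proof}

\begin{example}
The semigroup $S=\langle6,21,43,46,80,83\rangle$ has genus $43$ and $F=77$. It occurs on no curve, by Proposition \ref{prop:curves}. Its blocks are $\{0,5\}$, $\{1,4\}$ and $\{2,3\}$, and the last two give the words $0^{12}11\cdots$ and $0^5(10)^911\cdots$. So $\Gamma$ is obtained by gluing $\Gamma(12,0)$, $\Gamma(5,9)$ and $21$ cycles at $W$. Joining $P$ to it as in Proposition \ref{prop:reduction} gives $H_r(P)=S$.
\end{example}

\section{Periodic sets}

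For a semigroup, the reflection $n\mapsto F-n$ matches each residue class with another that has enough gaps to pay for its elements. A periodic set need not have such a matching, so we let all classes draw on a common supply of chips. We first restate \eqref{eq:RR} in terms of residues.

\begin{lemma}\label{lem:majorization}
If an $m$-periodic set $H$ satisfies \eqref{eq:RR}, then
\begin{equation}\label{eq:M}
\sum_{v\neq0,\varphi}\min(s,k_v)\geq\sum_{v\neq0,\varphi}\min(s,h_v)\qquad\text{for all }s\in\N.
\end{equation}
\end{lemma}
\begin{proof}
Since $k_0=h_\varphi=0$ and $k_\varphi=h_0$, we may sum over all residues. If $0<sm\leq F+1$, the two sides of \eqref{eq:RR} for $b=sm-1$ are $sm-\sum_v\min(s,k_v)$ and $sm-\sum_v\min(s,h_v)$. For larger $s$ the claim reads $\sum_vk_v\geq\sum_vh_v$, which is \eqref{eq:RR} for $b=F$.
\end{proof}

\begin{proposition}\label{prop:shift}
If an $m$-periodic set $H$ satisfies \eqref{eq:M}, then $H'=m\N\cup(H+2m)$ is a rank Weierstrass set.
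\end{proposition}
\begin{proof}
The numbers $F,k_v,h_v$ refer to $H$. The set $H'$ is $m$-periodic, with multiplicity $m$ and largest gap $F+2m$. We apply Proposition \ref{prop:reduction} to $H'$, with $(0,\varphi)$ as the only alternating pair. For a free residue $v$, the members of its class in $[m,F+2m]$ are $k'_v=k_v+1$ gaps of $H'$ followed by $h_v$ elements. Put
\[ h'_v=\begin{cases}h_v&\text{if }h_v\neq k'_v,\\ h_v+1&\text{if }h_v=k'_v,\end{cases}\qquad N_v=\min(k'_v,h'_v),\qquad\lambda_v=|k'_v-h'_v|\geq1 . \]
Call $v$ a \emph{donor} if $k'_v>h'_v$.

\emph{The graph.} Join two vertices $Y$ and $Z$ by
\[ N=k_\varphi+2+\sum_{v\text{ donor}}\lambda_v \]
paths of length two, and let $W$ be the midpoint of one of them. For each free $v$, add vertices $x_v$ and $y_v$ joined by $N_v$ paths of length $\lambda_v$. If $v$ is a donor, join $x_v$ to $X_v=Y$ and $y_v$ to $Z$. Otherwise join $x_v$ to $X_v=Z$ and $y_v$ to $Y$.

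The resulting graph $\Gamma$ has genus
\[ N-1+\sum_vN_v=k_\varphi+1+\sum_vk'_v, \]
which is the number of gaps of $H'$ above $m$. Exchanging $Y$ with $Z$ and $x_v$ with $y_v$, and reversing all the paths, is a folding that fixes $W$. So $r(2W)\geq1$ and $Y+Z\sim x_v+y_v\sim2W$.

\emph{The divisors.} Let $m-1\leq n\leq F+2m$. Let $t_v$ be the number of integers of residue $v$ in $[m,n]$, so that $t_v\leq k'_v+h'_v=2N_v+\lambda_v$. For $1\leq s\leq\lambda_v$, as in Lemma \ref{lem:counter},
\[ (N_v+s)x_v\sim sX_v+E_{v,s}, \]
where $E_{v,s}$ consists of the $N_v$ vertices at distance $s$ from $x_v$ along the paths to $y_v$. In particular $E_{v,\lambda_v}=N_vy_v$. It follows that
\[ t_vx_v\sim|\psi_v|\,X_v+2(t_v-N_v-\lambda_v)^+\,W+R_v,\qquad\psi_v=\min(t_v,k'_v)-\min(t_v,h'_v). \]
Here $R_v$ consists of at most $N_v$ chips at $x_v$, or at most $N_v$ chips at $y_v$, or one chip in the interior of each of the $N_v$ paths. We have $\psi_v\geq0$ for donors and $\psi_v\leq0$ for the other residues.

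We claim that $\psi=\sum_v\psi_v$ is non-negative. There is an $s\in\N$ with $t_v\in\{s,s+1\}$ for all $v$. By \eqref{eq:M} it suffices to show that
\[ \psi_v\geq\min(s,k_v)-\min(s,h_v). \]
Suppose $h'_v=h_v$. The inequality is clear for $t_v=s$. For $t_v=s+1$ it follows from $\min(s+1,k'_v)=\min(s,k_v)+1$. Now suppose $h'_v\neq h_v$, so $h_v=k_v+1$. The right side is $-1$ if $s\geq k_v+1$ and $0$ otherwise. The left side is $-1$ if $t_v\geq k_v+2$ and $0$ otherwise. This proves the claim.

Each chip sent to $Z$ can therefore be matched with a chip at $Y$ and replaced by $2W$. The class $v$ has $(t_v-k'_v)^+$ elements of $H'$ in $[m,n]$. This number equals $(t_v-N_v-\lambda_v)^+$ if $v$ is a donor, and $|\psi_v|+(t_v-N_v-\lambda_v)^+$ if not. Adding the contribution of the pair $(0,\varphi)$, we obtain
\[ D_n\sim2\,|H'\cap[1,n]|\,W+\psi Y+\sum_vR_v . \]

Finally, $\psi Y+\sum_vR_v$ burns from $W$. The vertex $Z$ and the midpoints of the $N$ paths carry no chips, so they burn. Then $Y$ burns, because $\psi\leq\sum_{v\text{ donor}}\lambda_v<N$. For each $v$, whichever of $x_v,y_v$ carries no chips burns next. If neither carries chips, the paths between them burn from both ends. Otherwise the paths burn from one end, and the remaining vertex has at most $N_v$ chips and $N_v+1$ edges.
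\end{proof}

\begin{theorem}\label{thm:periodic}
Let $H$ be $m$-periodic. If $H$ is a rank Weierstrass set, then it satisfies \eqref{eq:RR}. If it satisfies \eqref{eq:RR}, then $m\N\cup(H+2m)$ is a rank Weierstrass set.
\end{theorem}
\begin{proof}
Suppose $H=H_r(P)$. By Riemann--Roch, $r(K-nP)+1$ is the number of gaps larger than $n$, for every $n\geq-1$. In particular $r(K-(F-1)P)=0$. Theorem \ref{thm:BN}(2) now gives $r(K-(F-1-b)P)\geq r(bP)$, which is \eqref{eq:RR}. The second statement follows from Lemma \ref{lem:majorization} and Proposition \ref{prop:shift}.
\end{proof}

\begin{corollary}\label{cor:periodic}
Fix $m\geq3$. Only $O(g^{m-3})$ of the $m$-periodic sets with multiplicity $m$ and $g$ gaps satisfy \eqref{eq:RR} without being rank Weierstrass sets.
\end{corollary}
\begin{proof}
The $m$-periodic sets with multiplicity $m$ and $g$ gaps correspond to the $\binom{g-1}{m-2}$ vectors $(k_1,\dots,k_{m-1})$ of positive integers with sum $g$. We may discard the $O(g^{m-3})$ vectors having an entry at most $2$. Each remaining set is $H=m\N\cup(H_0+2m)$, where $H_0$ has the invariants $k_v-2$ and $h_v$ for $v\neq0$. If $H$ satisfies \eqref{eq:RR} and is not a rank Weierstrass set, then \eqref{eq:M} holds for $H$ and fails for $H_0$.

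Let $A_t$ and $B_t$ be the sums of the $t$ smallest $k_v$ and of the $t$ smallest $h_v$ of $H$, over $v\neq0,\varphi$. We have
\begin{align*}
\sum_{v\neq0,\varphi}\min(s,k_v)&=\min_t\big(A_t+(m-2-t)s\big),\\
A_t&=\max_{s\in\N}\Big(\sum_{v\neq0,\varphi}\min(s,k_v)-(m-2-t)s\Big),
\end{align*}
and likewise for the $h_v$. So \eqref{eq:M} is equivalent to $A_t\geq B_t$ for all $t$. Hence $0\leq A_t-B_t<2t$ for some $t$ with $1\leq t\leq m-2$.

Since $h_v$ equals $k_\varphi-k_v$ or $k_\varphi-k_v-1$, the vector lies on one of finitely many hyperplanes
\[ \sum_{v\in I}k_v+\sum_{v\in J}k_v-tk_\varphi=\text{constant},\qquad|I|=|J|=t,\quad\varphi\notin I\cup J. \]
None is parallel to $\sum k_v=g$, so they contain $O(g^{m-3})$ of our vectors.
\end{proof}

Symmetric semigroups satisfy \eqref{eq:RR} with equality for every $b$. They leave no room for chips in transit, and so they are the natural place to look for an obstruction.

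\begin{question}
Is every symmetric numerical semigroup a rank Weierstrass set?
\end{question}

\begin{question}
Can the shift by $2m$ be removed from Theorem \ref{thm:periodic}? A positive answer would show that every numerical semigroup occurs on a graph.
\end{question}

\end{document}
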